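\documentclass{amsart}
\usepackage{amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\AOT}{\mathrm{AOT}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\newword}[1]{\textbf{#1}}

\title{The failure of equivariant log-concavity for hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The coefficients of the characteristic polynomial of a hyperplane arrangement are,
up to sign, the graded dimensions of its Orlik--Solomon, Artinian Orlik--Terao and Cordovil algebras.
It has been conjectured that the log-concavity of these numbers lifts to an inclusion
of representations of any group of symmetries.
We disprove this for all three algebras, already for series-parallel graphic arrangements.
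In fact, every palindromic sequence of nonnegative integers is the sequence of multiplicities
of a character in the tensor products $A^i\otimes A^j$ of a fixed total degree.
\end{abstract}
\maketitle

Consider a central hyperplane arrangement $\A$ of rank $r$, defined over $\Q$,
and write its characteristic polynomial as
$$\chi_\A(q)=\sum_{i=0}^r(-1)^iw_i\,q^{r-i}.$$
Inverting the linear forms that define $\A$ gives a rational map,
whose image has as its closure the \newword{reciprocal plane} $R_\A$.

The numbers $w_i$ arise from this map in two ways.
They are dimensions: the coordinate ring of $R_\A$, modulo the squares of the coordinates,
has Hilbert series $\sum w_it^i$ \cite{OT,PS}.
They are also given by intersection numbers: Huh and Katz~\cite{HK} identified the
unsigned coefficients of $\chi_\A(q)/(q-1)$ with the bidegrees of the graph of the map.
Fink, Speyer and Woo~\cite{FSW} accounted for the agreement between the two descriptions
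with a Gr\"obner degeneration of the graph,
and a general passage between $K$-theory and intersection theory for matroids was later found in~\cite{BEST}.

It is the second description that yields the inequality
$$w_{i-1}w_{i+1}\le w_i^2,$$
through the Hodge index theorem~\cite{HK}.
Hodge theory has since given this inequality for all matroids~\cite{AHK},
along with much further numerical positivity; see for instance~\cite{BEST,LS}.
The first description suggests that something stronger is true.
If the two sides are dimensions of vector spaces naturally attached to $\A$,
one would like the inequality to come from a natural injection.

This expectation has a precise form.
A graded representation $A$ of a finite group $W$ is \newword{equivariantly log-concave}
if $A^{i-1}\otimes A^{i+1}$ is isomorphic to a subrepresentation of $A^i\otimes A^i$ for every $i$.
Gedeon, Proudfoot and Young \cite[Conjecture~5.3]{GPY} conjectured that the Orlik--Solomon algebra
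of a matroid has this property, and a stronger one, for every group of automorphisms of the matroid.
They proved it for uniform matroids.
Matherne, Miyata, Proudfoot and Ramos~\cite{MMPR} extended the conjecture to Cordovil and Orlik--Terao algebras
and verified it in low degrees for the braid arrangements.
Gui and Xiong~\cite{GX} produced the injections for exterior algebras from a hard Lefschetz theorem,
and Li~\cite{Li} proved the analogous statement for matchings in graphs.

We show that the conjecture is false.
For a certain graphic arrangement of $14$ hyperplanes,
the sign character of the permutation action on the hyperplanes
occurs in $\OS^8\otimes\OS^{10}$ and does not occur in $\OS^9\otimes\OS^9$.
In particular, the log-concavity of the characteristic polynomial cannot be proved by injections
$\OS^{i-1}\otimes\OS^{i+1}\to\OS^i\otimes\OS^i$ that commute with isomorphisms of arrangements.
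This example is checked in Section~\ref{sec:example}.

Our main theorem shows that no weaker inequality between these tensor products can take the place of the conjecture.
Fix a character and a total degree, and record the multiplicity of the character in each $A^i\otimes A^j$ of that total degree.
The resulting sequence is palindromic, because $A^i\otimes A^j\cong A^j\otimes A^i$.
We prove that this is the \emph{only} restriction on it,
whether $A$ is the Orlik--Solomon, the Artinian Orlik--Terao or the Cordovil algebra.

The proof has two parts.
We first replace each hyperplane by two, and find a character whose multiplicities in top total degree
count certain orbits of partitions of the ground set into two independent sets.
Such partitions were used by Dowling~\cite{D} in his work on the log-concavity of independent set numbers.
For a free matroid the orbit counts are unimodal, by the $\mathfrak{sl}_2$ action on the Boolean lattice (compare~\cite{St}).
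We then show that for other matroids they can be prescribed at will.
The point is that a sign character forces identical copies of a configuration to be partitioned in different ways.

Two parts of the picture in~\cite{MMPR} are left open by our results.
One is the case of the braid arrangement.
The other is the conjecture for the quotient of the coordinate ring of $R_\A$ by a linear system of parameters.
We also point out that the linear symmetries in our graphic examples permute edges in series,
so they are automorphisms of the arrangement but not all automorphisms of the graph.

\section{Splittings and states}\label{sec:states}

A \newword{configuration} $K$ consists of the following data:
\begin{itemize}
\item a finite family $(\ell_e)_{e\in E}$ of nonzero vectors spanning a $\Q$-vector space $V$, with repetitions allowed;
\item a group $W$ of permutations of $E$ such that, for each $w\in W$, the rule $\ell_e\mapsto\ell_{w(e)}$
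defines a linear automorphism of $V$;
\item a homomorphism $\psi\colon W\to\{\pm1\}$;
\item a nonzero vector $p\in V$ fixed by $W$, called the \newword{base point}.
\end{itemize}
We say that a subset of $E$ is independent, or spans $p$, if the corresponding vectors do.
A \newword{splitting} is an ordered partition $E=I\sqcup J$ into two independent sets.
Its \newword{weight} is $|I|-|J|$.
Its \newword{type} is $\alpha$ if only $I$ spans $p$, $\beta$ if only $J$ spans $p$,
$\alpha\beta$ if both do, and $1$ if neither does.

A \newword{state} of $K$ is a $W$-orbit of splittings whose stabilizers lie in the kernel of~$\psi$.
Weight and type are constant on orbits, so we may define
$$g(K)=\sum_{\text{states }s}q^{\operatorname{weight}(s)}\operatorname{type}(s)
\ \in\ \Z[q^{\pm1},\alpha,\beta]/(\alpha^2,\beta^2).$$
We write $|K|\in\Z[q^{\pm1}]$ for the sum of the coefficients of $1$, $\alpha$, $\beta$ and $\alpha\beta$ in $g(K)$.
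This counts all states by weight, and it does not depend on the base point.

Given configurations $K_1,\ldots,K_N$, there are two standard ways to place vectors on $E_1\sqcup\cdots\sqcup E_N$.
In the \newword{series connection}, we take $V=\bigoplus V_i$ and $p=\sum p_i$.
A set $\bigsqcup I_i$ is then independent if and only if every $I_i$ is,
and it spans $p$ if and only if every $I_i$ spans $p_i$.

In the \newword{parallel connection}, $V$ is the quotient of $\bigoplus V_i$ identifying all the $p_i$ with one vector $p$.
For $v_i\in V_i$ and $c\in\Q$, the equation $\sum v_i=cp$ holds in $V$ exactly when $v_i=c_ip_i$ for scalars with $\sum c_i=c$.
So $\bigsqcup I_i$ is independent if and only if every $I_i$ is independent and at most one $I_i$ spans $p_i$,
and it spans $p$ if and only if some $I_i$ spans $p_i$.
Thus a splitting of the parallel connection is a tuple of splittings whose types have nonzero product,
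and that product is its type.

We use three ways of equipping these connections with a group and a character.
\begin{itemize}
\item $K_1\parallel\cdots\parallel K_N$ is the parallel connection, with the group $\prod W_i$ and the character $\prod\psi_i$.
\item $\Lambda^NK$ is the parallel connection of $N$ copies of $K$, with the group $W^N\rtimes\mathfrak S_N$
and the character $(w_1,\ldots,w_N;\sigma)\mapsto\sgn(\sigma)\prod\psi(w_i)$.
\item $S^2K$ is the series connection of two copies of $K$, with the group $W^2\rtimes\mathfrak S_2$
and the character $(w_1,w_2;\sigma)\mapsto\psi(w_1)\psi(w_2)$.
\end{itemize}

\begin{proposition}\label{prop:rules}
The states of these configurations are as follows, weights being additive in each case.
\begin{enumerate}
\item The states of $K_1\parallel\cdots\parallel K_N$ are the tuples of states of the $K_i$ whose types have nonzero product.
Hence $g(K_1\parallel\cdots\parallel K_N)=\prod g(K_i)$.
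\item The states of $\Lambda^NK$ are the sets of $N$ distinct states of $K$ whose types have nonzero product.
The type of such a set is that product.
\item The states of $S^2K$ are the multisets of two states of $K$.
The type of such a multiset is the greatest common divisor of the two types, regarded as monomials.
\end{enumerate}
\end{proposition}

\begin{proof}
The splittings and their types were described above, so only orbits and stabilizers remain to be considered.
In (1), both are products, and $\prod\psi_i$ is trivial on a product of subgroups
exactly when each $\psi_i$ is trivial on its factor.

In (2) and (3), an orbit of tuples of splittings is a multiset of $W$-orbits of splittings.
Represent it by a tuple in which entries from the same $W$-orbit are equal.
The stabilizer of this tuple is generated by the stabilizers of its entries and the transpositions of equal entries.
The character is trivial on the former exactly when each entry belongs to a state of $K$.
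On the latter it is $-1$ in (2) and $1$ in (3).
\end{proof}

\section{Orlik--Solomon, Orlik--Terao and Cordovil algebras}\label{sec:algebras}

Let $\A$ be an arrangement over $\Q$ with defining linear forms $\ell_h$.
Let $B$ be either the exterior algebra on variables $y_h$, one for each hyperplane,
or the commutative algebra on these variables with $y_h^2=0$.
In both cases $B$ has a basis of monomials $y_X$ indexed by sets $X$ of hyperplanes.
A \newword{circuit} is a minimal dependent set $C$.
It supports a relation $\sum_{h\in C}a_h\ell_h=0$, unique up to scaling, with all $a_h\ne0$.
Each of our algebras is the quotient of $B$ by one element $r_C$ for every circuit.
\begin{itemize}
\item For the \newword{Orlik--Solomon algebra} $\OS$ \cite{OS}, the algebra $B$ is exterior and $r_C=\partial y_C$,
where $\partial$ is the graded derivation with $\partial y_h=1$.
\item For the \newword{Artinian Orlik--Terao algebra} $\AOT$ \cite{OT}, the algebra $B$ is commutative and
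$r_C=\sum_{h\in C}a_h\,y_{C\setminus h}$.
\item For the \newword{Cordovil algebra} $\Cor$ \cite{C}, the algebra $B$ is commutative and
$r_C=\sum_{h\in C}(a_h/|a_h|)\,y_{C\setminus h}$.
\end{itemize}
All three have Hilbert series $\sum w_it^i$,
and $\AOT$ is the quotient of the coordinate ring of $R_\A$ mentioned in the introduction~\cite{PS}.
By a \newword{group of symmetries} of $\A$ we mean a group of linear maps permuting the forms $\ell_h$.
It acts on each algebra by permuting the variables.

Let $A$ be any one of the three algebras, and let $F$ be the quotient of $B$ by the monomials $y_X$ with $X$ dependent.
The product $y_Tr_C$ vanishes if $|T\cap C|\ge2$, and it is a nonzero multiple of $y_{T\cup C}$ if $|T\cap C|=1$.
Therefore
\begin{equation}\label{eq:presentation}
A^i=F^i/R^i,\qquad R^i=\operatorname{span}\{\,y_Tr_C \mid T\cap C=\emptyset,\ |T\cup C|=i+1\,\}.
\end{equation}

We write $\langle\psi,U\rangle$ for the multiplicity of a character $\psi\colon W\to\{\pm1\}$ in a representation $U$.
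If $W$ permutes a basis of $U$ up to sign, then Frobenius reciprocity shows that $\langle\psi,U\rangle$
is the number of orbits of basis lines on which the stabilizer acts by $\psi$.
We say that these orbits \newword{contribute} to $\psi$.

Now let $K$ be a configuration with $|E|=n$. Take a new basis vector $z_e$ for each $e\in E$.
The \newword{double} of $K$ is the arrangement of $2n$ distinct hyperplanes $e^+,e^-$, in the space dual to $V\oplus\Q^E$,
with defining forms
$$\ell_{e^+}=\ell_e+z_e,\qquad \ell_{e^-}=\ell_e-z_e.$$
The reflection $s_e\colon z_e\mapsto-z_e$ exchanges these two forms and fixes all the others.
Together with $W$, which permutes the $z_e$, these reflections generate a group of symmetries
$\widehat W=(\Z/2)^E\rtimes W$.
Define a character $\widehat\psi$ of $\widehat W$ by $\widehat\psi(s_e)=-1$ and, for $w\in W$,
$$\widehat\psi(w)=\begin{cases}\psi(w)\sgn(w|_E)&\text{if }A=\OS,\\ \psi(w)&\text{if }A=\AOT\text{ or }\Cor.\end{cases}$$

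\begin{proposition}\label{prop:double}
Let $A$ be one of the three algebras of the double of $K$.
If $i+j>3n$, then $\widehat\psi$ does not occur in $A^i\otimes A^j$.
If $i+j=3n$, then $\langle\widehat\psi,A^i\otimes A^j\rangle$ is the number of states of $K$ of weight $i-j$.
\end{proposition}

\begin{proof}
Assume that $i+j\ge3n$. Put $\epsilon=-1$ if $B$ is exterior and $\epsilon=1$ otherwise.
Let $\pi$ be the projector onto the $\widehat\psi$-isotypic component.
Since $\widehat\psi(s_e)=-1$, the projector $\pi$ kills every vector that is fixed by some $s_e$.

If a set $X$ contains both $e^+$ and $e^-$, then $s_ey_X=\epsilon y_X$.
The same holds for the relations in \eqref{eq:presentation}.
Indeed, $z_e$ occurs only in the forms $\ell_{e^\pm}$.
So a circuit $C$ contains both of $e^\pm$ or neither, and in the first case $a_{e^+}=a_{e^-}$ and $s_er_C=\epsilon r_C$.
Hence, if $T$ and $C$ are disjoint and $T\cup C$ contains both $e^+$ and $e^-$,
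then $s_e(y_Tr_C)=\epsilon\,y_Tr_C$.

The space $R^i\otimes F^j$ is spanned by vectors $y_Tr_C\otimes y_Y$ with $|T\cup C|+|Y|>3n$.
By the pigeonhole principle, some pair $\{e^+,e^-\}$ lies in both $T\cup C$ and $Y$.
Then $s_e$ multiplies the vector by $\epsilon^2=1$, so $\pi$ kills it.
In the same way $\pi$ kills $F^i\otimes R^j$. We conclude that
$$\langle\widehat\psi,A^i\otimes A^j\rangle=\langle\widehat\psi,F^i\otimes F^j\rangle.$$

The group $\widehat W$ permutes, up to sign, the basis $y_X\otimes y_Y$ of $F^i\otimes F^j$,
where $X$ and $Y$ are independent.
An orbit cannot contribute to $\widehat\psi$ if some pair $\{e^+,e^-\}$ lies in both $X$ and $Y$.
This rules out every orbit when $i+j>3n$.
When $i+j=3n$, it leaves only those in which each pair is contained in one of $X$ and $Y$ and meets the other in one element.
Applying suitable $s_e$, we may then assume that
$$X=E^+\cup I^-,\qquad Y=E^+\cup J^-$$
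for a partition $E=I\sqcup J$, where $I^-=\{e^-\mid e\in I\}$ and so on.
Such a pair $(X,Y)$ is unique in its $(\Z/2)^E$-orbit, and $|I|-|J|=i-j$.

The forms indexed by $E^+$ are independent, and $\ell_{e^-}\equiv2\ell_e$ modulo their span, which is a complement to $V$.
Thus $X$ and $Y$ are independent exactly when $I$ and $J$ are.
The remaining $\widehat W$-orbits therefore correspond to the $W$-orbits of splittings of weight $i-j$.

An element of $\widehat W$ fixing $X$ and $Y$ preserves $X\cap Y=E^+$, so it lies in $W$.
Hence the stabilizer of $(X,Y)$ is the stabilizer of $(I,J)$ in $W$.
An element $w$ of this group fixes $y_X\otimes y_Y$ if $B$ is commutative.
If $B$ is exterior, it multiplies this vector by
$$\sgn(w|_X)\sgn(w|_Y)=\sgn(w|_E)^2\sgn(w|_I)\sgn(w|_J)=\sgn(w|_E).$$
In either case the orbit contributes to $\widehat\psi$ if and only if $\psi$ is trivial on the stabilizer.
\end{proof}

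\section{Main theorem and proof}\label{sec:main}

We can now state our result in full.

\begin{theorem}\label{thm:main}
Let $A$ stand for one of $\OS$, $\AOT$ and $\Cor$.
Let $m_0,\ldots,m_d$ be nonnegative integers, not all zero, with $m_i=m_{d-i}$,
and put $m_i=0$ for all other integers $i$.
\begin{enumerate}
\item There are an arrangement $\A$ over $\Q$, a finite group $G$ of symmetries of $\A$,
a character $\theta\colon G\to\{\pm1\}$ and an integer $k$ such that
$$\langle\theta,\,A^{k+i}\otimes A^{k+d-i}\rangle=m_i\qquad\text{for all }i\in\Z,$$
and such that $\theta$ does not occur in $A\otimes A$ in total degree greater than $2k+d$.
\item For the sequence $(1,0,\ldots,0,1)$ with $d\geq1$, one can take $\A$ to be the essential graphic arrangement
of a simple series-parallel graph.
\item In particular, there is such a graphic arrangement for which $A$ is not equivariantly log-concave.
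For some $i$, the representation $A^{i-1}\otimes A^{i+1}$ does not even embed in a direct sum of copies of $A^i\otimes A^i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We will construct a configuration $K$ with
\begin{equation}\label{eq:goal}
|K|=\sum_{i=0}^dm_i\,q^{2i-d}.
\end{equation}
Let us first see why this gives (1). If $K$ has $n$ elements, then every weight is congruent to $n$ modulo $2$,
so $k=(3n-d)/2$ is an integer.
By Proposition~\ref{prop:double}, the double of $K$ has the required properties, with $G=\widehat W$ and $\theta=\widehat\psi$.

The construction uses three families of configurations.
Below, an asterisk stands for a Laurent polynomial whose value will not matter.

\smallskip
\emph{The configurations $\Theta_a$.}
For $a\ge1$, let $P_a$ be the standard basis of $\Q^a$, with the trivial group and with the sum of the basis vectors as base point.
One may picture it as a path with $a$ edges.
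Each of the $2^a$ subsets $I$ gives a state.
The full set has type $\alpha$ and weight $a$, the empty set has type $\beta$ and weight $-a$, and all other subsets have type $1$.
The weights of all the states add up to zero.

Put $\Theta_a=\Lambda^{2^a-1}P_a$.
By Proposition~\ref{prop:rules}(2), a state of $\Theta_a$ consists of all the states of $P_a$ but one.
Any one may be omitted, and the resulting weight is the negative of the omitted weight.
The type is $\alpha$ if the empty set is omitted, $\beta$ if the full set is omitted, and $\alpha\beta$ otherwise. Thus
\begin{equation}\label{eq:theta}
g(\Theta_a)=q^a\alpha+q^{-a}\beta+{*}\,\alpha\beta .
\end{equation}

This is already enough for (2) and (3).
Since \eqref{eq:theta} has no term of type $1$, we have
\begin{equation}\label{eq:graphic}
g(\Theta_{d+1}\parallel\Theta_1)=(q^d+q^{-d})\,\alpha\beta .
\end{equation}
The vectors of $\Theta_{d+1}\parallel\Theta_1$ are the edge vectors of the graph in which two vertices are joined
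by one edge and by $2^{d+1}-1$ paths of length $d+1$.
Because $\ell_{e^+}+\ell_{e^-}=2\ell_e$, passing to the double subdivides each edge once.
The resulting graph is simple and series-parallel, which proves (2).
Taking $d=2$ gives a character that occurs in $A^k\otimes A^{k+2}$ but not in $A^{k+1}\otimes A^{k+1}$, which proves (3).

\smallskip
\emph{The configurations $D_b$.}
We next remove the last term of \eqref{eq:theta}.
Fix $b\ge0$ and consider $\Theta_2\parallel\Theta_{b+2}$, with base point $p$.
By \eqref{eq:theta} it has exactly two states.
In the first, $\Theta_2$ is in its state of type $\alpha$ and $\Theta_{b+2}$ is in its state of type $\beta$,
so the weight is $-b$.
The second is obtained from the first by exchanging $I$ and $J$, and has weight $b$.

Write the three copies of $P_2$ inside $\Theta_2$ as $\{x_i,\,p-x_i\}$ for $i=1,2,3$.
Let $D_b$ be the configuration $\Theta_2\parallel\Theta_{b+2}$ with its base point replaced by
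$$p'=x_1+x_2+x_3.$$
The vector $p'$ is fixed by the group.
The images of $x_1,x_2,x_3$ form a basis of the quotient $\overline V$ of the ambient space by the span of $\Theta_{b+2}$,
so $p'\neq0$.

In the first state, $I$ contains one of the three copies of $P_2$ and meets each of the other two in one element.
So $I$ spans $p$, hence every $x_i$, hence $p'$.
On the other hand, $J$ misses one copy entirely.
Its image in $\overline V$ lies in the span of two of the three basis vectors, so $J$ does not span $p'$.
The first state therefore has type $\alpha$ in $D_b$, and the second has type $\beta$:
\begin{equation}\label{eq:D}
g(D_b)=q^{-b}\alpha+q^b\beta .
\end{equation}
(The vectors $x_i$ and $p-x_i$ form a spike with tip $p$.
Spikes are a standard source of positively correlated pairs of elements~\cite{HSW};
here the sign character makes the correlation between $p$ and $p'$ total.)

\smallskip
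\emph{The configurations $U_b$.}
Put $U_b=S^2D_b$. By \eqref{eq:D} and parts (3) and (2) of Proposition~\ref{prop:rules},
\begin{align}
g(U_b)&=1+q^{-2b}\alpha+q^{2b}\beta,\label{eq:U}\\
g(\Lambda^2U_b)&=q^{-2b}\alpha+q^{2b}\beta+\alpha\beta.\label{eq:LU}
\end{align}

\smallskip
We now assemble $K$. Since the sequence $m_i$ is palindromic, we can write
$$\sum_{i=0}^dm_i\,q^{2i-d}=c+\sum_{j=1}^h(q^{d_j}+q^{-d_j}),$$
where $c\in\{0,1\}$ and the integers $d_1\ge\cdots\ge d_h\ge0$ are all congruent to $d$ modulo $2$.
If $c=1$, then $d$ is even.

If $h=0$, then $c=1$, and $K=\Lambda^2P_1$ satisfies \eqref{eq:goal} because $g(\Lambda^2P_1)=\alpha\beta$.
Suppose that $h\ge1$. Let $L=D_{d_1}$ if $c=0$, and $L=\Lambda^2U_{d_1/2}$ if $c=1$.
In both cases, by \eqref{eq:D} and \eqref{eq:LU},
$$g(L)=q^{-d_1}\alpha+q^{d_1}\beta+c\,\alpha\beta .$$
Put $b_j=(d_1-d_j)/2$ and $K=L\parallel U_{b_2}\parallel\cdots\parallel U_{b_h}$.
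Using \eqref{eq:U} and $\alpha^2=\beta^2=0$, we find
\begin{align*}
g(K)&=\bigl(q^{-d_1}\alpha+q^{d_1}\beta+c\,\alpha\beta\bigr)\prod_{j=2}^h\bigl(1+q^{d_j-d_1}\alpha+q^{d_1-d_j}\beta\bigr)\\
&=q^{-d_1}\alpha+q^{d_1}\beta+\Bigl(c+\sum_{j=2}^h(q^{d_j}+q^{-d_j})\Bigr)\alpha\beta .
\end{align*}
Adding the coefficients gives \eqref{eq:goal}.
\end{proof}

\section{Hilbert series}

For a graded representation $A$ of $G$ and a character $\theta$,
the $\theta$-isotypic part of $A\otimes A$ has the bigraded Hilbert series
$$H_\theta(A;u,v)=\sum_{i,j}\langle\theta,A^i\otimes A^j\rangle\,u^iv^j .$$
Theorem~\ref{thm:main} says that, up to a power of $uv$, its leading form
can be any nonzero symmetric binary form $f(u,v)$ with nonnegative integer coefficients.
We now obtain the same freedom for two more log-concave sequences.

The first is the sequence of bidegrees of the graph of the reciprocal plane.
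These are the graded dimensions of the \newword{reduced Orlik--Solomon algebra}
$\overline{\OS}=\ker(\partial\colon\OS\to\OS)$.
The second counts the independent sets of a matroid $M$ by size.
These numbers are the graded dimensions of the permutation representation $F(M)$ on independent sets.

\begin{proposition}
Let $f(u,v)$ be a nonzero symmetric binary form with nonnegative integer coefficients.
\begin{enumerate}
\item For some arrangement, group of symmetries and character $\theta$,
the leading form of $H_\theta(\overline{\OS};u,v)$ is $(uv)^kf(u,v)$ for an integer $k$.
\item For some matroid $M$, group of automorphisms and character $\theta$,
the lowest degree form of $H_\theta(F(M);u,v)$ is $(uv)^kf(u,v)$ for an integer $k$.
\end{enumerate}
If $f=u^d+v^d$ with $d\geq 1$, then the arrangement in (1) can be taken graphic,
and in (2) one can take the cycle matroid of a multigraph with a group of automorphisms of that multigraph.
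\end{proposition}

\begin{proof}
The complex $(\OS,\partial)$ of a nonempty arrangement is exact, since multiplication by any $y_h$ is a contracting homotopy.
The map $\partial$ is equivariant, so $\OS^i\cong\overline{\OS}{}^{\,i}\oplus\overline{\OS}{}^{\,i-1}$ and
$$H_\theta(\OS;u,v)=(1+u)(1+v)\,H_\theta(\overline{\OS};u,v).$$
Part (1), including the graphic case, now follows from Theorem~\ref{thm:main}.

For (2), let $K$ be a configuration with $n$ elements and $|K|=f(q,q^{-1})$, as in \eqref{eq:goal}.
Let $M$ be its matroid with each element $e$ replaced by two parallel elements $e^+$ and $e^-$.
The group $(\Z/2)^E\rtimes W$ acts on $M$.
Let $\theta$ be $-1$ on each transposition $(e^+\,e^-)$ and agree with $\psi$ on $W$.

The orbit of a pair $(X,Y)$ of independent sets contributes to $\theta$ only if $X\cup Y$ meets every pair $\{e^+,e^-\}$.
Hence $|X|+|Y|\ge n$.
When equality holds, the orbit contains a pair $(I^+,J^+)$, where $(I,J)$ is a splitting of $K$ that is unique up to $W$.
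The stabilizer of $(I^+,J^+)$ is that of $(I,J)$ in $W$.
So the contributing orbits of total degree $n$ are the states of $K$, which proves (2).
For $f=u^d+v^d$ we use the configuration in \eqref{eq:graphic}, whose group only permutes paths.
\end{proof}

Thus the theorem of Li~\cite{Li} on matchings has no analogue for the forests of a multigraph,
even when only graph automorphisms are allowed.

\section{Example: a theta graph with fourteen edges}\label{sec:example}

The graphs of Section~\ref{sec:main} can be made much smaller by using more of their symmetry.
We give one such example for the Orlik--Solomon algebra, with a direct verification.

Join two vertices by four internally disjoint paths, of lengths $2$, $4$, $4$ and $4$,
and orient all edges from the first vertex towards the second.
The graphic arrangement has $14$ hyperplanes and rank $11$.
The relations among the edge vectors say that the four path sums are equal.
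So a set of edges is independent if and only if it contains at most one whole path, and the group
$$G=\mathfrak S_2\times(\mathfrak S_4^3\rtimes\mathfrak S_3)$$
of permutations taking paths to paths is a group of symmetries.
Let $\theta$ be the sign of a permutation of the $14$ edges.

Deletion and contraction of an extra edge joining the two vertices gives
$$\sum w_it^i=(1+t)(1+2t)(1+4t+6t^2+4t^3)^3-t(1+t)(1+4t+6t^2+3t^3)^3 .$$
In particular $w_8=2733$, $w_9=1582$ and $w_{10}=579$, so that
$$w_8w_{10}=1582407<2502724=w_9^2 .$$
We compute the multiplicity of $\theta$ in $\OS^i\otimes\OS^j$ for $i+j=18$.

Suppose that $X\cap Y$ contains two edges of the same path.
Their transposition is odd and fixes $y_X\otimes y_Y$, so the orbit of $(X,Y)$ does not contribute to $\theta$.
This always happens when $|X|+|Y|=19$, since then $|X\cap Y|\ge5$.
Thus $\theta$ does not occur in $B\otimes B$ in total degree $19$.
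The space $R^i$ in \eqref{eq:presentation} is spanned by the images of the elements $\partial y_D$
with $D$ dependent of size $i+1$, so it is a subquotient of $B^{i+1}$.
It follows that
$$\langle\theta,\OS^i\otimes\OS^j\rangle=\langle\theta,F^i\otimes F^j\rangle\qquad(i+j=18).$$

When $|X|+|Y|=18$, a contributing pair must have exactly one common edge on each path,
and then $X\cup Y$ is the set of all edges.
The orbit of such a pair is determined by the number $x_0\in\{1,2\}$ of edges of $X$ on the short path
and the multiset $\{x_1,x_2,x_3\}$, with entries in $\{1,2,3,4\}$, of its numbers of edges on the long paths.
An element $w$ of the stabilizer multiplies $y_X\otimes y_Y$ by
$$\sgn(w|_X)\sgn(w|_Y)=\theta(w)\sgn(w|_{X\cap Y}),$$
and the last factor is the sign with which $w$ permutes the paths.
So the orbit contributes if and only if $x_1,x_2,x_3$ are distinct.

It remains to impose independence.
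If $x_0=2$, then $X$ contains the short path, so no $x_i$ equals $4$.
This forces $\{x_1,x_2,x_3\}=\{1,2,3\}$ and $|X|=8$.
If $x_0=1$, then $Y$ contains the short path, so none of $x_1,x_2,x_3$ equals $1$.
This forces $\{x_1,x_2,x_3\}=\{2,3,4\}$ and $|X|=10$.
In both cases $X$ and $Y$ each contain exactly one whole path, so they are independent. Therefore
$$\langle\theta,\OS^8\otimes\OS^{10}\rangle=1,\qquad\langle\theta,\OS^9\otimes\OS^9\rangle=0 .$$

\end{document}
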